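\documentclass[envcountsect]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[unicode,bookmarks=false]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PrA}{\mathbf{PrA}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\xv}{\overline{x}}
\newcommand{\vv}{\overline{v}}
\newcommand{\wv}{\overline{w}}
\newcommand{\cv}{\overline{c}}

\spnewtheorem*{mainagain}{Theorem 1.1}{\bfseries}{\itshape}
\spnewtheorem*{groupsagain}{Theorem 1.2}{\bfseries}{\itshape}

\begin{document}
\title{Self-Interpretations of Presburger Arithmetic via Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Presburger Arithmetic consists of the first-order sentences that hold in $(\NN,+)$. F.~Pakhomov and A.~Zapryagaev proved that every model of it that is interpreted in $(\NN,+)$, in any dimension, is definably isomorphic to $(\NN,+)$. We give a short proof that uses only quantifier elimination and the structure of finitely generated abelian groups. The key step is that a definable sequence in an interpreted abelian group contains a definable arithmetic progression. In dimension $m$ this is seen by adding up $m+1$ terms of the sequence.
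\end{abstract}

\section{Introduction}

Presburger Arithmetic $\PrA$ consists of the first-order sentences that hold in $(\NN,+)$. By M.~Presburger's quantifier elimination \cite{presburger}, everything definable in this structure can be described by linear inequalities and congruences.

An interpretation defines one structure inside another. It is $m$-dimensional if it represents elements by $m$-tuples. Since $(\NN,+)$ has no definable pairing function, tuples cannot simply be coded away. A.~Visser conjectured that $\PrA$, like Peano Arithmetic, has no interpretation in a finitely axiomatizable subtheory of itself.

J.~Zoethout \cite{zoethout}, working in dimension one, reduced the conjecture to the claim that all models of $\PrA$ interpreted in $(\NN,+)$ are definably isomorphic to $(\NN,+)$. This claim was proved by F.~Pakhomov and A.~Zapryagaev, first in dimension one \cite{zp} and then in general \cite[Theorem~1.2]{pz}. In the terminology of \cite{ez}, it says that $\PrA$ is rigid.

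\begin{theorem}\label{main}
Let $\Af$ be a model of $\PrA$ interpreted in $(\NN,+)$, in any dimension. Then
\begin{enumerate}[(a)]
\item there is an isomorphism between $(\NN,+)$ and $\Af$;
\item this isomorphism is definable in $(\NN,+)$.
\end{enumerate}
\end{theorem}

The proof in \cite{pz} starts from the decomposition of definable sets into disjoint lattices \cite{gs,ito} and treats the two parts by different methods. For (a), it develops a dimension theory and bounds the ranks of interpreted linear orderings. For (b), it uses G.R.~Blakley's theorem on vector partitions \cite{blakley} to show that cardinalities in definable families are piecewise polynomial, and then compares growth rates.

The proof given here needs none of these tools. We apply the following statement to the group of differences of $\Af$ and obtain (a) and (b) together.

\begin{theorem}\label{groups}
Let $G$ be an abelian group interpreted in $(\NN,+)$. Then $G$ is finitely generated, and for each $g\in G$ the map $s\mapsto s\cdot g$ from $\NN$ to $G$ is definable in $(\NN,+)$.
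\end{theorem}

The idea is as follows. Let $r$ be a definable sequence in a group $(G,\oplus)$ with $G\subseteq\NN^m$. The sum $r(x_1)\oplus\ldots\oplus r(x_{m+1})$ is an affine function of $(x_1,\ldots,x_{m+1})$ on a suitable cone. It has more arguments than coordinates, so some non-zero shift of the arguments leaves it unchanged. After cancellation in $G$, this says that a subsequence of $r$ is an arithmetic progression. Such progressions let us raise the rank of a definable copy of $\ZZ^k$ in $G$ until its index is finite.

The statement of Theorem~\ref{groups} is not new. Groups definable in models of $\PrA$ were studied by A.~Onshuus and M.~Vicar\'{\i}a \cite{ov} and by J.P.~Acosta L\'opez \cite{acosta}, whose paper is the closest to this one. Theorem~\ref{groups} is essentially the case of \cite[Theorem~17]{acosta} in which the ambient model is standard. The proof there also covers non-standard ambient models. It introduces a degree of unboundedness, finds an idempotent in a semigroup of types by a version of the Ellis--Numakura lemma, and recovers a homomorphism from the idempotent by taking differences. Our cones, and the definable choice of a sequence going to infinity, occur in \cite[Section~2]{acosta}. The passage from a model of $\PrA$ to an abelian group was used by Zapryagaev \cite{buchi}, who proved (a) for interpretations in B\"uchi arithmetics by means of results on automatic groups. What is new, to our knowledge, is the argument with $m+1$ summands (Lemma~\ref{progression}) and the resulting elementary proof of both theorems.

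Section~2 fixes the terminology. Theorem~\ref{groups} is proved in Section~3. Section~4 derives Theorem~\ref{main} and Visser's conjecture.

\section{Preliminaries}

\subsection{Presburger Arithmetic}

We put $\NN=\{0,1,2,\ldots\}$, and \emph{definable} always means first-order definable in $(\NN,+)$. Every natural number is definable, so allowing parameters would change nothing. We use quantifier elimination in the following form.

\begin{theorem}[Presburger \cite{presburger}]\label{qe}
Every definable subset of $\NN^n$ is described by a Boolean combination of inequalities $\ell(\xv)\ge 0$ and congruences $\ell(\xv)\equiv 0\pmod N$, where each $\ell(\xv)=a_0+a_1x_1+\ldots+a_nx_n$ has integer coefficients and $N\ge 1$.
\end{theorem}

\subsection{Interpretations}

\begin{definition}
A structure $\mathfrak{B}$ is \emph{$m$-dimensionally interpreted} in $(\NN,+)$ if its universe is the quotient of a definable subset of $\NN^m$ by a definable equivalence relation, and its relations and the graphs of its operations have definable preimages under the quotient map. A map $\NN^k\to\mathfrak{B}$ is \emph{definable} if its graph has a definable preimage.
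\end{definition}

The lexicographic order on $\NN^m$ is a definable well-ordering. So, as in \cite{zoethout,pz}, we may replace each equivalence class by its least element and assume that the universe of $\mathfrak{B}$ is a subset of $\NN^m$. This does not change which maps into $\mathfrak{B}$ are definable.

Interpretations in other structures are defined in the same way. A theory $\mathbf{U}$ is \emph{interpretable} in a theory $\mathbf{T}$ if one list of formulas without parameters interprets a model of $\mathbf{U}$ in every model of $\mathbf{T}$.

\section{Interpreted Abelian Groups}

\subsection{Definable Functions on Cones}

\begin{definition}
For integers $n,q\ge 1$, the \emph{cone} $C_q\subseteq\NN^n$ is the set
$$C_q=\{(x_1,\ldots,x_n)\in(q\NN)^n\mid x_j\ge qx_{j-1}\text{ for }1\le j\le n\},$$
where by convention $x_0=1$.
\end{definition}

Cones are non-empty, and $C_{q'}\subseteq C_q$ whenever $q$ divides $q'$. Hence any finite intersection of cones contains a cone. The next lemma is a weak form of the well-known piecewise linearity of definable functions (see \cite{cluckers}). We prove it directly.

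\begin{lemma}\label{affine}
Every definable map $F\colon\NN^n\to\NN^m$ coincides on some cone with an affine map with rational coefficients.
\end{lemma}
\begin{proof}
First we check that a definable set $X\subseteq\NN^n$ either contains a cone or is disjoint from a cone. Describe $X$ as in Theorem~\ref{qe}. Choose $q$ divisible by all the moduli and greater than $|a_0|+\ldots+|a_n|$ for every $\ell$ in the description. Each congruence has a constant truth value on $C_q$. So does each inequality: if $\ell$ is non-constant and $a_j$ is its last non-zero coefficient, then on $C_q$
$$|a_0x_0+\ldots+a_{j-1}x_{j-1}|<qx_{j-1}\le|a_jx_j|,$$
and thus $\ell(\xv)$ has the sign of $a_j$. Hence $C_q\subseteq X$ or $C_q\cap X=\emptyset$.

Treating the coordinates of $F$ separately, we may assume that $m=1$. Describe the graph of $F$ as in Theorem~\ref{qe}, and let $N\ge1$ be a common multiple of the moduli. For each $\xv$, the points $(\xv,F(\xv))$ and $(\xv,F(\xv)+N)$ satisfy the same congruences of the description, but only the first lies on the graph. So some inequality $ay+\ell(\xv)\ge 0$ of the description holds at exactly one of them. This forces $a\ne0$ and $|aF(\xv)+\ell(\xv)|\le|a|N$. Therefore $\NN^n$ is covered by finitely many definable sets of the form
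$$\{\xv\mid aF(\xv)+\ell(\xv)=b\},\qquad a,b\in\ZZ,\quad a\neq 0,$$
and $F$ is affine on each of them. They cannot all be disjoint from cones, so one of them contains a cone.\qed
\end{proof}

\begin{corollary}\label{period}
Let $F\colon\NN^n\to\NN^m$ be definable, where $n>m$. Then there are $q\ge1$ and a non-zero $\wv\in(q\ZZ)^n$ such that
$$F(\xv+\wv)=F(\xv)\quad\text{whenever }\xv\in C_q\text{ and }\xv+\wv\in C_q.$$
Such points $\xv$ exist; in particular, $F$ is not injective.
\end{corollary}
\begin{proof}
Take $C_q$ from Lemma~\ref{affine}. Since $n>m$, the linear part of the affine map has a non-zero rational vector in its kernel. Scaling it gives $\wv$. To find $\xv$, choose $x_1,\ldots,x_n$ one after another as sufficiently large multiples of $q$.\qed
\end{proof}

\subsection{Progressions and Finite Generation}

In this subsection $G$ is an abelian group interpreted in $(\NN,+)$, with universe contained in $\NN^m$. We write $\oplus$ and $\ominus$ for its addition and subtraction, and $s\cdot g$ for the sum of $s$ copies of $g$ in $G$. The sign $+$ keeps its usual meaning for numbers and vectors.

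\begin{lemma}\label{progression}
For every definable $r\colon\NN\to G$ there are $c\in\NN$, an integer $p\ge1$, and $d\in G$ such that
$$r(c+ps)=r(c)\oplus s\cdot d\quad\text{for all }s\in\NN.$$
\end{lemma}
\begin{proof}
Put $n=m+1$ and apply Corollary~\ref{period} to the definable map
$$F(x_1,\ldots,x_n)=r(x_1)\oplus\ldots\oplus r(x_n).$$
We obtain $q$, $\wv$, and a point $\cv$ such that $\cv$ and $\cv+\wv$ lie in $C_q$. Let $p=w_i$ be the last non-zero coordinate of $\wv$. Replacing $(\cv,\wv)$ by $(\cv+\wv,-\wv)$ if necessary, we may assume that $p>0$. Put
$$\vv=(0,\ldots,0,\,p,\,qp,\,\ldots,\,q^{n-i}p),$$
with $p$ in position $i$. The definition of the cone gives $C_q+\vv\subseteq C_q$. Hence
$$F(\cv+s\vv+\wv)=F(\cv+s\vv)\quad\text{for all }s\in\NN.$$
Compare the summands on the two sides. Those with index $j>i$ cancel, because $w_j=0$. Those with $j<i$ do not depend on $s$, because $v_j=0$. We are left with
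$$r(c_i+p(s+1))\ominus r(c_i+ps)=\bigoplus_{j<i}\big(r(c_j)\ominus r(c_j+w_j)\big).$$
Take $c=c_i$ and let $d$ be the right-hand side.\qed
\end{proof}

\begin{groupsagain}
Let $G$ be an abelian group interpreted in $(\NN,+)$. Then $G$ is finitely generated, and for each $g\in G$ the map $s\mapsto s\cdot g$ from $\NN$ to $G$ is definable in $(\NN,+)$.
\end{groupsagain}
\begin{proof}
Let $D$ be the set of all $g\in G$ for which $s\mapsto s\cdot g$ is definable. Since $\oplus$ and $\ominus$ are definable, $D$ is a subgroup. If $d_1,\ldots,d_k\in D$ are linearly independent over $\ZZ$, then
$$(s_1,\ldots,s_k)\mapsto s_1\cdot d_1\oplus\ldots\oplus s_k\cdot d_k$$
is a definable injection $\NN^k\to\NN^m$, so $k\le m$ by Corollary~\ref{period}. Fix such a family with $k\ge 0$ as large as possible, and let $H\subseteq D$ be the subgroup it generates. The set $H$ is definable, as it consists of the differences of two values of the displayed map. By maximality, every element of $D$ has a positive multiple in $H$.

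Suppose that $H$ has infinite index in $G$. For $t\in\NN$, let $r(t)$ be the lexicographically least $g\in G$ whose coset $g\oplus H$ is disjoint from the finite cube $\{0,\ldots,t\}^m$. The function $r$ is total and definable. Any coset meets all sufficiently large cubes, so it contains $r(t)$ for only finitely many $t$. Now take $c,p,d$ from Lemma~\ref{progression}. The identity
$$s\cdot d=r(c+ps)\ominus r(c)$$
shows that $d\in D$. Hence $e\cdot d\in H$ for some $e\ge1$. But then the coset $r(c)\oplus H$ contains $r(c+pes)$ for every $s\in\NN$, a contradiction.

Thus $H$ has finite index $h$, and so $G$ is finitely generated. For any $g\in G$ we have $h\cdot g\in H\subseteq D$. The equations
$$(hu+j)\cdot g=u\cdot(h\cdot g)\oplus j\cdot g\qquad(u\in\NN,\ 0\le j<h)$$
then define $s\mapsto s\cdot g$ by $h$ cases, in each of which $j\cdot g$ is a constant.\qed
\end{proof}

\section{Visser's Conjecture in All Dimensions}

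\begin{mainagain}
Let $\Af$ be a model of $\PrA$ interpreted in $(\NN,+)$, in any dimension. Then
\begin{enumerate}[(a)]
\item there is an isomorphism between $(\NN,+)$ and $\Af$;
\item this isomorphism is definable in $(\NN,+)$.
\end{enumerate}
\end{mainagain}
\begin{proof}
Write $\Af=(A,\oplus)$ and let $G$ be its group of differences. It consists of pairs $(a,b)\in A^2$, added componentwise, where $(a,b)$ and $(a',b')$ are identified if $a\oplus b'=a'\oplus b$. This description interprets $G$ in $(\NN,+)$. We regard $A$ as a submonoid of $G$ through the definable embedding $a\mapsto(a,0^{\Af})$.

Applied to $\NN$, the same first-order construction gives $\NN\subseteq\ZZ$. Since $\Af$ is elementarily equivalent to $(\NN,+)$, it follows that $G$ is a torsion-free abelian group, that $|G/2G|=2$, and that $A$ contains exactly one of $g$ and $\ominus g$ for each non-zero $g\in G$.

By Theorem~\ref{groups}, $G$ is finitely generated. Being torsion-free, it is isomorphic to some $\ZZ^k$, and $|G/2G|=2$ gives $k=1$. Let $g$ be the generator of $G$ that lies in $A$. Then $A$ contains all non-negative multiples of $g$, and therefore no negative ones. So $s\mapsto s\cdot g$ is an isomorphism from $(\NN,+)$ onto $\Af$. It is the only one, since $(\NN,+)$ has no non-trivial automorphisms, and it is definable by Theorem~\ref{groups}.\qed
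\end{proof}

Visser's conjecture follows by the argument of \cite{zoethout,pz}, which we recall for completeness.

\begin{corollary}
No finitely axiomatizable subtheory of $\PrA$ interprets $\PrA$.
\end{corollary}
\begin{proof}
Suppose that $\iota$ interprets $\PrA$ in such a subtheory $\mathbf{T}$. Theorem~\ref{main} gives a formula that defines, in $(\NN,+)$, an isomorphism from the ambient structure onto the structure given by $\iota$. That the formula does so is expressed by a single sentence $\sigma\in\PrA$. Every model of $\mathbf{T}+\sigma$ is isomorphic to the structure that $\iota$ interprets in it, and hence satisfies $\PrA$. So $\mathbf{T}+\sigma$ axiomatizes $\PrA$. This is impossible, because $\PrA$ is not finitely axiomatizable (see \cite[III.4]{smorynski} or \cite{zoethout}).\qed
\end{proof}

\end{document}
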